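# Many-Player Contests, Small Noise, and the All-Pay Auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The all-pay auction is often used to model contests in which performance is in fact measured with error. For two contestants this is known to be harmless when the error is small. For three or more, one equilibrium is known to reproduce the all-pay payoffs, but whether all equilibria do has remained open. We answer this question for any number of players and any smooth, positive, log-concave noise density, provided that the second and third highest valuations are not tied. Below an explicit noise level the equilibrium is unique, and its payoffs, expected bids and winning probabilities equal those of the all-pay auction exactly. At each fixed small noise level, however, uniqueness and payoff equivalence fail if these two valuations are close enough. In the Tullock contest with exponent $R>2$, the relative gap that separates the two cases has order $1/R$.

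## 1 Introduction

Lobbyists, litigants and rivals for promotion spend resources that they cannot recover if they lose. The standard model of such competition is the all-pay auction, in which the highest spender wins for sure. Its predictions are sharp. If the valuations satisfy $v_1\ge v_2>v_3\ge\dots\ge v_n$, there is a single equilibrium, only players 1 and 2 take part, and only player 1 can earn a rent, which equals $v_1-v_2$ (Hillman and Riley, 1989; Baye, Kovenock and de Vries, 1996).

Officials, judges and employers do not observe effort perfectly, however. This raises a question for anyone who relies on the model: *if the highest spender is merely very likely to win, must every equilibrium still deliver the all-pay predictions?*

The question goes back to Tullock's (1980) contest, where the chance of winning is proportional to the $R$-th power of a player's bid and no pure equilibrium exists for $R>2$. Alcalde and Dahm (2010) constructed one mixed equilibrium with the all-pay payoffs. Ewerhart (2017) proved that with two players every equilibrium has them. A two-player contest is strategically zero-sum, and a third player destroys this structure. To our knowledge the question has stayed open for $n\ge3$, even in the Tullock case.

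We establish the following for contests with small noise.

(i) Whatever the valuations, at most one player earns a rent. It equals her valuation times the probability that all her rivals abstain.

(ii) If $v_2/v_3$ exceeds an explicit factor, the equilibrium is unique and exactly equivalent to that of the all-pay auction. The factor does not depend on $n$, and it tends to one as the noise vanishes.

(iii) Some gap between $v_2$ and $v_3$ is always needed. If the gap is too small, player 3 can keep player 2 out of the contest, and player 1 then earns more than $v_1-v_2$.

For the Tullock contest we also determine the order of the required gap, which is $1/R$.

## 2 Theory

### 2.1 Contests with Noisy Scores

There are $n\ge2$ risk-neutral players, with commonly known valuations $v_1\ge\dots\ge v_n>0$ for one prize. They simultaneously choose bids $x_i\ge0$, and all bids are paid. A player who bids $x_i>0$ obtains the score
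$$s(x_i)+\varepsilon_i .$$
A player who bids zero *abstains* and has score $-\infty$. The highest score wins. If everyone abstains, the prize is allocated uniformly at random.

Two assumptions are maintained throughout.

**A1 (Log-Concave Noise).** *The errors $\varepsilon_1,\dots,\varepsilon_n$ are independent of each other and of the bids. They have a common density $f$ on $\mathbb R$ that is strictly positive, continuously differentiable and log-concave.*

Let $F$ be the distribution function of $f$. Let $G$ and $g$ be the distribution function and density of $\varepsilon_1-\varepsilon_2$, so that $g(0)=\int f^2$.

**A2 (Decisiveness).** *The function $s:(0,\infty)\to\mathbb R$ is continuously differentiable, and there is a number $R>1/(2g(0))$ such that $xs'(x)\ge R$ for all $x>0$.*

The leading case is $s(x)=R\ln x$. Each bid is then observed with a multiplicative error $e^{\varepsilon_i/R}$, and the all-pay auction is the limit $R\to\infty$.

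With standard normal errors, A2 requires $R>\sqrt\pi$. With Gumbel errors the winning probabilities take the logit form (McFadden, 1973)
$$\frac{x_i^R}{\sum_j x_j^R},$$
which defines the *Tullock contest*. Here $g(0)=1/4$, so A2 reads $R>2$.

*Equilibrium* means Nash equilibrium in mixed strategies. We write $\pi_i$ for the equilibrium payoff of player $i$ and $\alpha_i$ for the probability that she abstains. She is *active* if $\alpha_i<1$.

### 2.2 Who Earns a Rent

Our first result needs no restriction on the valuations.

**Proposition 1.** *In every equilibrium, zero belongs to the support of every player's strategy, and*
$$\pi_i=v_i\prod_{j\ne i}\alpha_j\qquad\text{for all } i .$$
*At most one player has a positive payoff.*

The reason is that bidding is locally subject to increasing returns against a rival who bids more. A positive bid can therefore be optimal only if the highest rival bid is sometimes positive and lower. This pushes all supports down to zero, where a player wins only when she is unopposed.

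The bound in A2 cannot be lowered in general. In the Tullock contest with $R<2$, two players with equal valuations both earn rents in the pure equilibrium.

### 2.3 Exact Equivalence with the All-Pay Auction

Define
$$\kappa:=\inf_{t\ge0}\frac{e^{t/R}}{G(t)} . \tag{1}$$
Multiplying a rival's highest bid by $e^{t/R}$ beats that rival with probability at least $G(t)$, so $\kappa$ measures the cost of overbidding. Taking $t=0$ shows that $\kappa\le2$. Taking $t=\sqrt R$ shows that $\kappa\to1$ as $R\to\infty$.

**Proposition 2.** *In every equilibrium, each player $j$ with $v_2>\kappa v_j$ abstains. If $v_2>\kappa v_3$, or if $n=2$, the contest has exactly one equilibrium. In it, players $3,\dots,n$ abstain and the outcomes are those of Table 1.*

**Table 1.** Outcomes in the unique equilibrium.

| | Player 1 | Player 2 |
|---|---|---|
| Payoff | $v_1-v_2$ | $0$ |
| Expected bid | $v_2/2$ | $v_2^2/(2v_1)$ |
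| Winning probability | $1-v_2/(2v_1)$ | $v_2/(2v_1)$ |
| Probability of abstaining | $0$ | $1-v_2/v_1$ |

Every entry equals its all-pay counterpart. Thus, for fixed $f$ and any valuations with $v_2>v_3$, the all-pay predictions hold without error once $R$ passes a finite threshold. If $v_2>2v_3$, they hold whenever A1 and A2 do.

### 2.4 Failure of Equivalence When Valuations Are Close

The condition $v_2>\kappa v_3$ cannot be weakened to $v_2>v_3$ for any technology that satisfies our assumptions.

**Proposition 3.** *Fix $f$, $s$, $n\ge3$ and $v_1>v_3\ge\dots\ge v_n$. There is $\delta>0$ such that, if $v_3<v_2\le(1+\delta)v_3$, the contest has an equilibrium with $\pi_1=v_1-v_2$ and another with $\pi_1=v_1-v_3$. In the latter, only players 1 and 3 are active.*

An entrant must beat two incumbents, whereas each incumbent must beat only one rival. Without noise, the entrant removes this handicap by bidding just above the top of the incumbents' supports. With noise, doing so costs a premium, which a small advantage in valuation does not cover.

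The damage is limited, and the following bounds also apply when $v_2=v_3$.

**Observation 1.** *In every equilibrium, for every $t\ge0$ and $j\ge2$,*
$$v_1\bigl[1-(n-1)(1-G(t))\bigr]-v_2e^{t/R}\ \le\ \pi_1\ \le\ v_1-\frac{v_2}{\kappa},\qquad \pi_j\le\max\Bigl\{0,\ v_j-\frac{v_1}{\kappa}\Bigr\}.$$

Setting $t=\sqrt R$ shows that all equilibrium payoffs converge to the all-pay payoffs as $R\to\infty$.

## 3 The Critical Valuation Gap in the Tullock Contest

In the Tullock contest $G(t)=e^t/(1+e^t)$. The infimum in (1) is attained at $t=\ln(R-1)$, which gives
$$\kappa=R\,(R-1)^{1/R-1}.$$

**Table 2.** The factor $\kappa$ in the Tullock contest, rounded to three decimals.

| $R$ | 3 | 5 | 10 | 50 | 100 | 1000 |
|---|---|---|---|---|---|---|
| $\kappa$ | 1.890 | 1.649 | 1.384 | 1.103 | 1.058 | 1.008 |

For large $R$, the gap $\kappa-1$ has order $(\ln R)/R$. The next result removes the logarithm and shows that the remaining order is exact.

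**Proposition 4.** *Consider the Tullock contest with $R>2$ and $n\ge3$.*

*(a) If $v_2\ge(1+500/R)\,v_3$, the equilibrium is unique, players $3,\dots,n$ abstain, and the outcomes are those of Table 1.*

*(b) Let $i\ne j$ satisfy $v_i\ge v_j$, and suppose that every other player $k$ has*
$$\ln\frac{v_k}{v_j}\ \le\ \frac{v_j}{v_i}\cdot\frac1{5(R+1)} .$$
*Then there is an equilibrium in which only $i$ and $j$ are active, and $\pi_i=v_i-v_j$.*

Take $(i,j)=(1,3)$ in part (b) and hold $v_1/v_3>1$ fixed. Payoff equivalence then fails when $v_2/v_3-1$ is a small positive multiple of $1/R$. By part (a), it holds when this gap is a large multiple of $1/R$. We have not tried to optimise the constants.

Taking $(i,j)=(2,3)$ shows that even the strongest player can be kept out. The rent, if any, then goes to a player who earns nothing in the all-pay auction.

Part (a) rests on showing that a weak player cannot concentrate much probability near her highest bid. Such a concentration would keep all rival bids far away. Her first-order condition would then require a much heavier concentration by some rival further down, and this cannot go on indefinitely.

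## 4 Related Literature

Hillman and Riley (1989) and Baye, Kovenock and de Vries (1996) solved the complete-information all-pay auction. Contests decided by noisy scores go back to Lazear and Rosen (1981). Pure equilibria of the Tullock contest, including asymmetric ones with inactive players, were studied by Pérez-Castrillo and Verdier (1992) and Cornes and Hartley (2005). They exist only for $R\le2$.

For $R>2$, Baye, Kovenock and de Vries (1994) found a symmetric equilibrium of two identical players with full rent dissipation. Alcalde and Dahm (2010) turned such an equilibrium into one for any number of players with arbitrary valuations, by letting the second player abstain with a suitable probability. Lemma 3 below is their construction, which we reprove under our assumptions.

The closest work is that of Ewerhart. Ewerhart (2015) described the mixed equilibria of the symmetric Tullock contest and showed that bids accumulate at zero. Ewerhart (2017) proved payoff and revenue equivalence for all equilibria of two-player contests with small noise. Our proof of Proposition 1 adapts his idea of examining the lowest positive bid. Ewerhart (2025) proved uniqueness in the two-player Tullock contest, so we claim no novelty for that case of Proposition 2.

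What we add is control of *all* equilibria with three or more players. This includes the one-rent property, the exact exclusion of weak players, uniqueness for general log-concave noise, and the order of the gap at which equivalence breaks down.

## 5 Concluding Remarks

For generic valuations, the main predictions of the many-player all-pay auction are exactly right in contests with sufficiently little noise. How little is needed is governed by the gap between the second and third valuations, and not by the number of players. When this gap is small relative to the noise, the identity of the active players becomes a matter of equilibrium selection.

We have not determined the full set of equilibrium payoffs in that region, which includes the tie $v_2=v_3$. In particular, with three or more identical players, Proposition 1 and Observation 1 show that at most one of them earns a rent and that this rent vanishes with the noise. Whether it is always exactly zero remains open.

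## Appendix: Proofs

We use several standard facts. Under A1, $f$ is bounded and has exponentially decaying tails, $f'$ is integrable, and $F$ is log-concave. Under A2, $s$ is an increasing bijection onto $\mathbb R$, and $s(xe^{t/R})\ge s(x)+t$ for $t\ge0$. *Chebyshev's inequality* refers to the fact that two nondecreasing functions of one random variable have nonnegative covariance.

Fix an equilibrium. Put $u_i=\pi_i/v_i$ and $b_i=\prod_{j\ne i}\alpha_j$, and let $W_i(x)$ be the probability that player $i$ wins with a bid $x>0$. Since $f$ is bounded and continuous, $W_i$ is continuously differentiable and may be differentiated under the expectation. Also, $W_i(x)\to b_i$ as $x\downarrow0$. Optimality gives
$$W_i(x)\le u_i+x/v_i\qquad\text{for all }x>0. \tag{2}$$
By continuity, equality holds at every positive point of $i$'s support, and at such points
$$xW_i'(x)=x/v_i. \tag{3}$$

Letting $x\downarrow0$ in (2) gives $u_i\ge b_i\ge0$, so $i$'s support lies in $[0,v_i]$. If $\alpha_i>0$, then abstaining is optimal and $u_i=b_i/n$. Hence
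$$\alpha_i>0\ \Longrightarrow\ u_i=b_i=0. \tag{4}$$
In particular, some player never abstains.

**Lemma 1.** *Fix the bids of a player's rivals, and let $p(x)$ be her winning probability. If $x>0$ and some rival bids at least $x$, then $xp'(x)\ge\beta p(x)$, where $\beta:=2g(0)R>1$.*

*Proof.* For each rival with $x_j>0$ put $d_j=s(x_j)-s(x)$, and let $H(e)=\prod_jF(e-d_j)$. Then $p(x)=\int fH$. Differentiating and integrating by parts,
$$p'(x)=s'(x)\int fH'=s'(x)\int(-f')H .$$

The function $\varphi=-f'/f$ is nondecreasing. Some $d_j$ is nonnegative, and for this $j$ log-concavity of $F$ makes $F(e-d_j)/F(e)$ nondecreasing. So $H/F$ is nondecreasing and bounded by one.

Under the probability density $2fF$, the mean of $\varphi$ is $2\int(-f')F=2g(0)$, and the mean of $H/F$ is $2p(x)$. The mean of their product is $2\int(-f')H$. Chebyshev's inequality therefore gives $\int(-f')H\ge2g(0)p(x)$, and A2 completes the proof. ∎

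***Proof of Proposition 1.*** We first show that, if $x>0$ is in $i$'s support, then
$$\Pr\bigl[\,0<\max_{j\ne i}x_j<x\,\bigr]>0. \tag{5}$$
Suppose not. Then almost surely either all rivals abstain or one of them bids at least $x$. Using (3), Lemma 1, equality in (2), and $u_i\ge b_i$, we obtain
$$x/v_i=xW_i'(x)\ge\beta\bigl(W_i(x)-b_i\bigr)=\beta\bigl(u_i-b_i+x/v_i\bigr)\ge\beta x/v_i .$$
This is impossible because $\beta>1$.

The union of the players' supports is closed and contains a positive point. By (5) it has no smallest positive point. Hence some player has positive support points that tend to zero. Applying (5) at these points shows that zero is also in the support of each of her rivals.

If $\alpha_i=0$, zero is therefore a limit of positive points of $i$'s support, and equality in (2) gives $u_i=b_i$. If $\alpha_i>0$, the same identity follows from (4).

Finally, suppose that $u_i>0$. Then $\alpha_j>0$ for every $j\ne i$, and so $u_j=0$ by (4). ∎

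**Lemma 2.** *Suppose that in equilibrium player $j$ is active, with highest support point $z$, and that $\pi_i=0$ for some $i\ne j$. Then $W_j(z)\le\kappa z/v_i$. Consequently $v_i\le\kappa v_j$.*

*Proof.* Fix $t\ge0$ and let $i$ bid $ze^{t/R}$. Her score is at least $s(z)+t+\varepsilon_i$. Let $Q$ be the best score among the players other than $i$ and $j$, with $Q=-\infty$ if there are none. Player $i$ wins if both
$$\varepsilon_i+t>\varepsilon_j\qquad\text{and}\qquad s(z)+\varepsilon_i>Q .$$

The first event has probability $G(t)$. The second has probability at least $W_j(z)$. Given $\varepsilon_i$ they are independent, and both conditional probabilities are nondecreasing in $\varepsilon_i$. By Chebyshev's inequality and (2),
$$G(t)\,W_j(z)\le W_i(ze^{t/R})\le ze^{t/R}/v_i .$$
Optimising over $t$ proves the first claim. The second follows because $W_j(z)=u_j+z/v_j\ge z/v_j$. ∎

Let $P(x,y)$ be the probability that a bid $x$ beats a bid $y$ in the two-player contest. Thus $P(x,y)=G(s(x)-s(y))$ for $x,y>0$, and $P(x,y)+P(y,x)=1$ for all $x,y\ge0$.

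**Lemma 3.** *For each $v>0$ there is a probability measure $\mu$ on $(0,v]$, with mean $v/2$, such that*
$$W(x):=\int P(x,y)\,d\mu(y)\le x/v\quad\text{for all }x>0,\ \text{with equality $\mu$-almost everywhere.} \tag{6}$$
*Let $i\neq j$, $v_i\ge v_j=v$ and $q=v_j/v_i$. Let $\sigma_{ij}$ be the profile in which $i$ uses $\mu$, player $j$ uses $q\mu+(1-q)\delta_0$, and all others abstain. In $\sigma_{ij}$, players $i$ and $j$ and all players with valuation at most $v$ are best responding. Player $i$ earns $v_i-v_j$, and all others earn zero.*

*Proof.* The kernel $K(x,y)=P(x,y)-\tfrac12-(x-y)/v$ is antisymmetric, and it is continuous on $[\eta,v]^2$ for $0<\eta<v$. By the minimax theorem there is a probability measure $\mu_\eta$ on $[\eta,v]$ with $\int K(x,y)\,d\mu_\eta(y)\le0$ for all $x\in[\eta,v]$.

Let $\mu$ be a weak limit point of $\mu_\eta$ as $\eta\downarrow0$. For fixed $x>0$ the function $K(x,\cdot)$ is continuous on $[0,v]$, so the inequality holds for $\mu$ at all $x\in(0,v]$. It also holds at $x=0$, because $K(0,y)\le\lim_{x\downarrow0}K(x,y)$. Since $\iint K\,d\mu\,d\mu=0$, it is an equality $\mu$-almost everywhere.

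Bids above $v$ make a loss. So $(\mu,\mu)$ is an equilibrium of the two-player contest with common valuation $v$. By (4), $\mu$ has no atom at zero. By Proposition 1 and symmetry, both payoffs are zero. This gives (6), and integrating (6) against $\mu$ gives the mean.

In $\sigma_{ij}$, a bid $x>0$ earns player $j$ the amount $vW(x)-x$. It earns player $i$
$$v_i\bigl(1-q+qW(x)\bigr)-x=v_i-v+\bigl(vW(x)-x\bigr),$$
and it earns any other player $k$ at most $v_kW(x)-x$. Abstaining earns player $i$ the amount $(v_i-v)/n$, and everyone else zero. The claims now follow from (6). ∎

**Lemma 4.** *Let $\mu$ and $W$ be as in Lemma 3. Let $\nu$ be a finite measure concentrated on $\{y>0:W(y)=y/v\}$. Suppose that*
$$\int P(x,y)\,d\nu(y)\le x/v\quad\text{for all }x>0, \tag{7}$$
*with equality $\mu$-almost everywhere. Then $\nu=\mu$.*

*Proof.* Let $\tau$ be the total mass of $\nu$, and put $c=\int(y/v)\,d\nu(y)$. Integrating (7) against $\mu$ gives
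$$\tfrac12=\int(1-W)\,d\nu=\tau-c .$$
Integrating (7) against $\nu$ gives $\tau^2/2\le c$. Together these yield $(\tau-1)^2\le0$. Hence $\tau=1$ and $c=\tfrac12$, and (7) is an equality $\nu$-almost everywhere as well.

So both (6) and (7) are equalities at $(\mu+\nu)$-almost every $x$. At such a point the derivatives of their two sides agree. Subtracting the two derivative conditions and dividing by $s'(x)$ gives
$$\int g\bigl(s(x)-s(y)\bigr)\,d(\nu-\mu)(y)=0 .$$

Let $\lambda$ be the image of $\nu-\mu$ under $s$. Integrating the last identity against $\nu-\mu$, we find
$$0=\iint g(a-b)\,d\lambda(a)\,d\lambda(b)=\int\Bigl(\int f(t-a)\,d\lambda(a)\Bigr)^2dt .$$
Thus $f*\lambda=0$. The Fourier transform of $f$ is real analytic and equals one at the origin, so its real zeros are isolated. The Fourier transform of $\lambda$ is continuous, and so it vanishes everywhere. Therefore $\lambda=0$ and $\nu=\mu$. ∎

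**Lemma 5.** *The profile $\sigma_{12}$ is the only equilibrium in which players $3,\dots,n$ abstain. Its outcomes are those of Table 1.*

*Proof.* By Lemma 3, $\sigma_{12}$ is an equilibrium with these outcomes. Write its first two strategies as $(\mu,\bar\mu)$, where $v=v_2$, $q=v_2/v_1$ and $\bar\mu=q\mu+(1-q)\delta_0$.

Let $(\mu_1,\mu_2)$ come from any equilibrium in which the other players abstain. Both pairs are also equilibria of the two-player contest. Indeed, removing the other players only changes the normalised payoff from abstaining from $b_i/n$ to $b_i/2$. This is at most $u_i$, and by (4) it is unchanged for a player who does abstain with positive probability.

The equilibria of the two-player contest are the saddle points of the zero-sum game with payoff $P(x,y)-x/v_1+y/v_2$. Saddle points are interchangeable, so $(\mu,\mu_2)$ and $(\mu_1,\bar\mu)$ are equilibria too. Let $\mu_1^+$ and $\mu_2^+$ be the restrictions of $\mu_1$ and $\mu_2$ to $(0,\infty)$.

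In $(\mu,\mu_2)$, Proposition 1 gives $u_1=\mu_2(\{0\})$ and $u_2=0$. Then (2) for player 1 says that $\nu=\mu_2^+/q$ satisfies (7), with equality $\mu$-almost everywhere. Equality in (2) for player 2 says that $\nu$ is concentrated where $W(y)=y/v$. By Lemma 4, $\mu_2^+=q\mu$.

In $(\mu_1,\bar\mu)$, Proposition 1 gives $u_2=\mu_1(\{0\})$ and $u_1=1-q$. Now (2) for player 2 says that $\nu=\mu_1^+$ satisfies (7), with equality $\mu$-almost everywhere. Equality in (2) for player 1 reads $qW(y)=y/v_1$, that is, $W(y)=y/v$. By Lemma 4, $\mu_1^+=\mu$. Hence $(\mu_1,\mu_2)=(\mu,\bar\mu)$. ∎

***Proof of Proposition 2.*** Let $v_2>\kappa v_j$. Then $j\ge3$, since $\kappa\ge1$. By Proposition 1, some $i\in\{1,2\}$ earns zero. If $j$ were active, Lemma 2 would give $v_2\le v_i\le\kappa v_j$, a contradiction. The remaining claims follow from Lemma 5. ∎

***Proof of Proposition 3.*** The profile $\sigma_{12}$ is always an equilibrium. Consider $\sigma_{13}$, with $v=v_3$ and $q=v_3/v_1$. By Lemma 3, we need only show that player 2 does not gain by entering.

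Let $\Phi$ be the distribution function of the score of a player who uses $\mu$. Then $0<\Phi<1$ on $\mathbb R$. A bid $x>0$ by player 2 wins with probability $W(x)\bigl(1-q+q\,r(x)\bigr)$, where
$$r(x)=\frac{\int f(t-s(x))\,\Phi(t)^2\,dt}{\int f(t-s(x))\,\Phi(t)\,dt}<1 .$$

This ratio is the mean of the increasing function $\Phi$ under a density proportional to $f(t-s(x))\Phi(t)$. Since $f$ is log-concave, these densities increase with $x$ in the likelihood-ratio order. So $r$ is nondecreasing.

Put $\gamma=\max\{\tfrac12,\ 1-q+q\,r(2v)\}<1$, which does not depend on $v_2$. By (6), a bid $x\le2v$ wins with probability at most $\gamma x/v$. The same bound is trivial for $x>2v$. Entry is therefore unprofitable whenever $v_2\le v_3/\gamma$. ∎

***Proof of Observation 1.*** Suppose that some player $j$ has $\pi_j>0$, and let $z$ be her highest support point. Every $i\ne j$ earns zero, so Lemma 2 gives
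$$0<\pi_j=v_jW_j(z)-z\le W_j(z)\,(v_j-v_i/\kappa)\le v_j-v_i/\kappa .$$
This proves the upper bounds, which are trivial for a player who earns zero.

For the lower bound, no rival of player 1 bids more than $v_2$. So a bid of $v_2e^{t/R}$ loses to any one of them with probability at most $1-G(t)$. ∎

***Proof of Proposition 4(a).*** It is convenient to work with *impacts* $y=x^R$. Fix an equilibrium. Let $Y_k$ be the random impact of player $k$, let $T_k$ be the set of positive points in its support, and let $S_k=\sum_{l\ne k}Y_l$. For $y>0$ define
$$w_k(y)=\mathbb E\Bigl[\frac{y}{y+S_k}\Bigr],\qquad m_k(y)=\mathbb E\Bigl[\frac{Y_k}{y}\Bigm|Y_k\le y\Bigr]\le1 .$$
The conditioning event has positive probability by Proposition 1.

For $y\in T_k$ put $\theta_k(y)=y^{1/R}/(v_kw_k(y))$. This lies in $(0,1]$ by equality in (2). With $p=y/(y+S_k)$, the first- and second-order conditions in the variable $\ln y$ are
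$$\mathbb E[p(1-p)]=\frac{\theta_k(y)w_k(y)}{R},\qquad \mathbb E[p(1-p)(1-2p)]\le\frac1R\,\mathbb E[p(1-p)]. \tag{8}$$

By Lemma 5, it suffices to derive a contradiction from the assumption that some $j\ge3$ is active.

*Step 1: player $j$ has a large mass near her highest bid.* Let $a_0=z^R$ be the highest point of $T_j$, and choose $i\in\{1,2\}$ with $\pi_i=0$. Since $S_i\le S_j+Y_j$,
$$\frac{a_0}{a_0+S_i}\ge\frac{a_0}{a_0+S_j}\cdot\frac{a_0}{a_0+Y_j}.$$
Independence, Jensen's inequality and (2) then give
$$\frac z{v_j}\le w_j(a_0)\le\bigl(1+m_j(a_0)\bigr)\,w_i(a_0)\le\bigl(1+m_j(a_0)\bigr)\frac z{v_i}.$$
It follows that $Rm_j(a_0)\ge500$ and $\theta_j(a_0)\ge\tfrac12$. In particular, $R\ge500$.

*Step 2: two restrictions on such masses.* Let $y\in T_l$, $w=w_l(y)$ and $p=y/(y+S_l)$. By (8),
$$\Pr[S_l\le y]\ge\mathbb E[p;\,p\ge\tfrac12]\ge w-2\,\mathbb E[p(1-p)]\ge\tfrac34w .$$
For $k\ne l$ and $a\ge y$, the event $B_k=\{Y_k\le a,\ S_l-Y_k\le y\}$ contains $\{S_l\le y\}$. By independence,
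$$\mathbb E[Y_k/a;\,B_k]=m_k(a)\Pr[B_k]\ge\tfrac34\,w\,m_k(a). \tag{9}$$

First take $a=y$. Each $B_k$ is contained in $\{S_l\le2y\}$, and on that event $p(1-p)\ge S_l/(9y)$. Summing (9) over $k$ and using (8) gives
$$\sum_{k\ne l}m_k(y)\le\frac{12}R\qquad\text{for }y\in T_l. \tag{10}$$

Next take $a=ye^h$ with $0<h\le R$. On $B_k$, both $a+S_l$ and $y+S_l$ are at most $3a$. So (9) yields
$$w_l(a)-w_l(y)=\mathbb E\Bigl[\frac{(a-y)S_l}{(a+S_l)(y+S_l)}\Bigr]\ge\frac{1-e^{-h}}{12}\,w\,m_k(a).$$
By optimality of $y$, the left side is at most $\theta_l(y)\,w\,(e^{h/R}-1)\le2\theta_l(y)\,w\,h/R$. Since $h/(1-e^{-h})\le1+h$, we obtain
$$R\,m_k(ye^h)\le24\,\theta_l(y)(1+h)\qquad\text{for }y\in T_l,\ k\ne l,\ 0<h\le R. \tag{11}$$

*Step 3: descent.* Call a pair $(k,a)$ *heavy*, with weight $M=Rm_k(a)$, if
$$a\in T_k,\qquad T_k\cap(a,3a]=\varnothing,\qquad M\ge500,\qquad\theta_k(a)\ge1/M .$$
By Step 1, $(j,a_0)$ is heavy. We show that every heavy pair gives rise to another with at least 16 times its weight. Since no weight exceeds $R$, this is the desired contradiction.

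Let $(k,a)$ be heavy. No rival of $k$ has a support point $y\in[a,3a]$. At such a point we would have $m_k(y)=m_k(a)\,a/y\ge M/(3R)$, contrary to (10).

Let $E$ be the event that all rivals of $k$ have impacts below $a$. With $p=a/(a+S_k)$, let $J$ and $J'$ be the contributions of $E$ and of its complement to $\mathbb E[p(1-p)]$. Outside $E$ we have $S_k>3a$ almost surely, so $1-2p\ge\tfrac12$ there. The second-order condition in (8) gives
$$J'/2-J\le(J+J')/R\le(J+J')/8,$$
and hence $J'\le3J$. By the first-order condition,
$$J\ge\frac{\theta_k(a)\,w_k(a)}{4R}>0. \tag{12}$$

Some rival therefore has a positive support point below $a$. The rivals' supports are closed and omit $a$, so there is a largest such point. Write it as $y=ae^{-h}\in T_l$, and put $M'=Rm_l(y)$.

If $h\le R$, then (11) gives $M\le24(1+h)$. If $h>R$, the same holds because $M\le R$. Thus $h\ge M/24-1>19$. Since $M\ge500$,
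$$e^{h/2}\ge e^{M/48-1/2}\ge16M. \tag{13}$$

Up to a null set, $E$ is the event that all rivals of $k$ have impacts at most $y$. By independence and (10),
$$\xi:=\mathbb E[S_k/a\mid E]=e^{-h}\sum_{k'\ne k}m_{k'}(y)\le e^{-h}\,\frac{M'+12}{R}\le1 .$$
We have $J\le\xi\Pr[E]$, because $p(1-p)\le S_k/a$. Jensen's inequality gives $w_k(a)\ge\Pr[E]/(1+\xi)\ge\Pr[E]/2$. Substituting both into (12) yields $\xi\ge1/(8RM)$. With (13), we conclude that
$$M'\ge\frac{e^h}{8M}-12\ge2e^{h/2}-12\ge e^{h/2}\ge16M .$$

Since $M'\le R$, this also shows that $h\le2\ln R\le R$. So (11) applies, and
$$\theta_l(y)\ge\frac{M}{24(1+h)}\ge\frac1{1+h}\ge e^{-h/2}\ge\frac1{M'} .$$
Finally, $3y<a$ and $y$ is the largest rival support point below $a$, so $T_l\cap(y,3y]=\varnothing$. Hence $(l,y)$ is heavy, with weight $M'\ge16M$. ∎

***Proof of Proposition 4(b).*** Consider $\sigma_{ij}$, with $v=v_j$ and $q=v_j/v_i$. By Lemma 3, it suffices to show that an entrant who bids $x>0$ wins with probability
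$$W_e(x)\le\frac xv\exp\Bigl(-\frac{q}{5(R+1)}\Bigr). \tag{14}$$

Let $z$ be the highest support point of $\mu$, and let $X$ have law $\mu$. Put $Y=(X/z)^R\in(0,1]$, $y=(x/z)^R$ and $\zeta=z/v$. Equality in (6) at $z$ and the first-order condition there give
$$\mathbb E\Bigl[\frac1{1+Y}\Bigr]=\zeta,\qquad\mathbb E\Bigl[\frac{Y}{(1+Y)^2}\Bigr]=\frac\zeta R .$$
Hence $\mathbb EY\ge1-\zeta$ and $R\,\mathbb EY\ge\zeta$. Adding these gives $\mathbb EY\ge1/(R+1)$.

Let $Y'$ be independent of $Y$, distributed as $Y$ with probability $q$ and equal to zero otherwise. Then
$$W_e(x)=\mathbb E\Bigl[\frac y{y+Y}\Bigl(1-\frac{Y'}{y+Y+Y'}\Bigr)\Bigr]\le W(x)\exp\Bigl(-\frac{q}{(R+1)(y+2)}\Bigr). \tag{15}$$
For $y\le3$, this and (6) prove (14).

For $y\ge3$, we use $(1+Y)/(y+Y)\le2/(y+1)$ to obtain
$$W(x)-\zeta=\mathbb E\Bigl[\frac{(y-1)Y}{(y+Y)(1+Y)}\Bigr]\le\frac{2(y-1)}{y+1}\cdot\frac\zeta R .$$
Since $x/v=\zeta y^{1/R}$, it follows that
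$$W(x)\le\frac xv\,e^{-\psi(y)/R},\qquad\text{where }\psi(y)=\ln y-\frac{2(y-1)}{y+1}.$$

The function $\psi$ is increasing, with $\psi(3)>0.09$ and $\psi(5)>0.27$. Treating $3\le y\le5$ and $y\ge5$ separately shows that $\psi(y)+1/(y+2)>1/5$ for all $y\ge3$. Combining this with (15) and $1/R\ge q/(R+1)$ proves (14). ∎
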